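\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\br{\langle\Psi,\bar\Psi\rangle}

\begin{document}

\begin{center}
{\Large All local symmetries and conservation laws\\ of the semi-discrete Tzitzeica equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The semi-discrete Tzitzeica equation of Garifullin and Habibullin is known to have a fifth order symmetry, a five-point symmetry and a Lax pair. In this article all its local symmetries and conservation laws are found. The order is not restricted, and explicit dependence on the independent variables $n$ and $x$ is allowed. The symmetry algebra is commutative. Its basis consists of one flow of each order $6k\pm1$ in the direction of $x$ and one flow of each even order in the direction of $n$. The conservation laws are spanned by two infinite series and exactly two non-autonomous laws. Explicit generating functions are given for all four series.
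\end{abstract}

{\it Keywords:} generalized symmetry, conservation law, squared eigenfunction, semi-discrete Tzitzeica equation.

\section{Introduction}

The subject of this article is the lattice
\begin{equation}\label{tz}
u_{n+1}'=u_n'+d_n,\qquad d_n=a(e^{-2u_n}+e^{-2u_{n+1}})+b\sqrt{e^{2u_n}+e^{2u_{n+1}}},
\end{equation}
where the prime is the derivative in $x$, and $a,b$ are nonzero complex constants. It was discovered by Garifullin and Habibullin \cite{GH}, who showed that its continuum limit is the Tzitzeica equation. We put
\begin{gather*}
E_n=e^{2u_n},\quad R_n=\sqrt{E_n+E_{n+1}},\quad \Delta_n=E_n+R_{n-1}R_n,\quad y_n=u_{n+1}-u_n,\\
d_n^-=\frac{\partial d_n}{\partial u_n}=-\frac{2a}{E_n}+\frac{bE_n}{R_n},\qquad
d_n^+=\frac{\partial d_n}{\partial u_{n+1}}=-\frac{2a}{E_{n+1}}+\frac{bE_{n+1}}{R_n}.
\end{gather*}

The dynamical variables are the shifts $u_i$, $i\in\mathbb Z$, and the derivatives $u_n',u_n'',\dots$ at one site. Fix any values of these variables and of $x$ such that $R_n\Delta_n\ne0$ for all $n$. A {\it local function} $F$ is a sequence of analytic germs at this point,
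$$F_n=F_n\big(x,u_{n-M},\dots,u_{n+M},u_n',\dots,u_n^{(N)}\big),$$
with $M,N$ independent of $n$. The explicit dependence on $n$ is arbitrary. We write $(TF)_n=F_{n+1}$, and $DF=F'$ for the total derivative by virtue of \eqref{tz}. A {\it symmetry} is a local solution of
\begin{equation}\label{lin}
F_{n+1}'-F_n'=d_n^+F_{n+1}+d_n^-F_n .
\end{equation}
A {\it conservation law} is a pair of local functions with $D\rho=(T-1)J$. It is trivial if $\rho=(T-1)f$ and $J=Df$ for a local $f$.

In \cite{GH} two higher symmetries of \eqref{tz} were computed, one of order five in $x$ and one involving five lattice points, and it was stated that simpler ones do not exist. Garifullin \cite{G21} then found a Lax pair, using the relation \cite{MS} between the fifth order flow and the Kaup--Kupershmidt equation. He also classified hyperbolic lattices admitting known third and fifth order flows \cite{G23,G25}. Recursion operators for two lattices of the third order list were recently obtained in \cite{Ku}. For the continuous Tzitzeica equation the symmetries and conservation laws are well understood, see \cite{ZS,Fox}. To our knowledge, neither the full hierarchies of \eqref{tz} nor a completeness result for it has been published. We prove the following two theorems.

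\begin{theorem}\label{t1}
The space of symmetries of \eqref{tz} has the basis
$$g^{[N]},\quad N=1,5,7,11,\dots\ (N\equiv\pm1 \bmod 6),\qquad h^{[j]},\quad j=1,2,3,\dots,$$
given by \eqref{g} and \eqref{h} below. Here $g^{[N]}=u_n^{(N)}+\dots$ depends on $u_n,\dots,u_n^{(N)}$, and $h^{[j]}$ depends on $u_{n-2j},\dots,u_{n+2j}$. These symmetries do not contain $n$ or $x$ explicitly, and they all commute.
\end{theorem}

\begin{theorem}\label{t2}
Modulo trivial ones, the conservation laws of \eqref{tz} have a basis consisting of the laws $\mathcal X^{[N]}$ $(N\ge1$, $N\equiv\pm1\bmod 6)$ and $\mathcal Y^{[j]}$ $(j\ge1)$ of Section~\ref{s33}, and of the two laws
\begin{gather}
D\Big[(-1)^n\log\frac{e^{u_{n-1}+u_{n+1}}}{\Delta_n}\Big]=(T-1)\Big[(-1)^n\Big(\frac a{E_{n-1}}-\frac a{E_n}\Big)\Big],\label{alt}\\
D\Big[n\log\frac{\Delta_n}{E_n}+y_n-\frac{2ax}{E_n}\Big]=(T-1)\Big[nbR_{n-1}+\frac a{E_n}-\frac x3W_{n-1}\Big],\label{boost}
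\end{gather}
where $W$ is defined in \eqref{W}.
\end{theorem}

In Sections 2 and 3 the symmetries and the conservation laws are constructed. In Sections 4 and 5 the defining equations are solved, first in the direction of $x$ and then in the direction of $n$, which shows that nothing has been missed. We use several classical ideas: squared eigenfunctions and Riccati expansions \cite{GD,Kaup}, their lattice version \cite{HY}, the symbolic method \cite{GD,SW}, the three-wave resonance condition \cite{ZSch}, and Kalman's rank condition \cite{Kal}. The last one lets us continue an arbitrary local solution analytically to a constant solution of the lattice, so that regularity there need not be assumed.

\section{Construction of the symmetries}

\subsection{Squared eigenfunctions}

An omitted lattice index is $n$, and the subscript $+$ stands for $n+1$. Let $\mu=ab^2$, $q=u'+a/E$ and $r=u'-a/E$. Equation \eqref{tz} gives
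\begin{equation}\label{qr}
r_+=q+bR,\qquad E'=2qE-2a,\qquad R'=qR+bE_+ .
\end{equation}
It follows that
\begin{equation}\label{W}
W_n:=2q'-q^2-b^2E=2r_+'-r_+^2-b^2E_+,\qquad W_n-W_{n-1}=-\frac{12au_n'}{E_n}.
\end{equation}
For the vector $\Psi=(\xi,\psi,\sigma)^t$ consider the systems $\Psi'=\mathbf U\Psi$ and $\Psi_+=\mathbf M\Psi$ given by
\begin{gather}
\xi'=q\xi+\psi,\qquad \psi'=\sigma-q\psi,\qquad \sigma'=(\lambda+\mu)\xi+b^2E\psi,\label{Lx}\\
\sigma_+=\sigma+bR\psi,\quad (\lambda-\mu)\xi_+=(\lambda+\mu)\xi+bR\sigma+b^2E\psi,\quad \psi_+=\psi-\frac{2a\xi_+}{E_+}.\label{Ln}
\end{gather}
Elimination of $\xi,\sigma$ from \eqref{Lx} gives the Kaup--Kupershmidt problem
\begin{equation}\label{KK}
\psi'''+W\psi'+\tfrac12W'\psi=\lambda\psi,
\end{equation}
on which the Lax pair of \cite{G21} is also based. We check the compatibility directly. By \eqref{qr}, \eqref{Lx} and the first two equations of \eqref{Ln},
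\begin{equation}\label{Lx+}
\xi_+'=r_+\xi_++\psi,\qquad \psi'=\sigma_+-r_+\psi,\qquad \sigma_+'=(\lambda-\mu)\xi_++b^2E_+\psi .
\end{equation}
The substitution $\psi=\psi_++2a\xi_+/E_+$ turns \eqref{Lx+} into \eqref{Lx} at the site $n+1$.

Let $\bar\Psi$ solve the same systems with $\lambda$ replaced by $-\lambda$, and put
\begin{equation}\label{form}
\br=(\lambda+\mu)\xi\bar\psi-(\lambda-\mu)\psi\bar\xi+b^2E\psi\bar\psi-\sigma\bar\sigma .
\end{equation}
The derivative of \eqref{form} vanishes by \eqref{qr} and \eqref{Lx}. By \eqref{Ln}, both \eqref{form} and its shift are equal to
\begin{equation}\label{form+}
(\lambda-\mu)\xi_+\bar\psi-(\lambda+\mu)\psi\bar\xi_++b^2E_+\psi\bar\psi-\sigma_+\bar\sigma_+ .
\end{equation}
Thus $\br$ depends neither on $x$ nor on $n$.

\begin{lemma}\label{sq}
The function $V_n=E_n(\psi_{n-1}\bar\psi_{n-1}-\psi_n\bar\psi_n)/(2a)$ satisfies \eqref{lin}.
\end{lemma}

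\begin{proof}
The last equation of \eqref{Ln} gives
$$V=\xi\bar\psi+\psi\bar\xi+2a\xi\bar\xi/E,\qquad V_+=\xi_+\bar\psi+\psi\bar\xi_+-2a\xi_+\bar\xi_+/E_+ .$$
Put $S=\xi\bar\sigma+\sigma\bar\xi$. From \eqref{Lx} and \eqref{Lx+},
$$V'-2aV/E=2\psi\bar\psi+S,\qquad V_+'+2aV_+/E_+=2\psi\bar\psi+S_+ .$$
So \eqref{lin} is equivalent to $b(EV+E_+V_+)=R(S_+-S)$. Let $s=R\sigma+bE\psi=R\sigma_+-bE_+\psi$. The second equation of \eqref{Ln} is $\lambda(\xi_+-\xi)-\mu(\xi_++\xi)=bs$. Eliminating $\lambda$ between it and its barred version, we get
$$2ab(\xi\bar\xi-\xi_+\bar\xi_+)=s(\bar\xi_+-\bar\xi)+\bar s(\xi_+-\xi).$$
Hence $b(EV+E_+V_+)$ is the sum of $\bar\xi(bE\psi-s)+\bar\xi_+(bE_+\psi+s)=R(\bar\xi_+\sigma_+-\bar\xi\sigma)$ and of the same expression with barred and unbarred letters interchanged.
\end{proof}

We apply the lemma to formal solutions $\Psi_n=e_n\varphi_n$. Here the symbols $e_n$ obey $e_{n+1}=\Gamma_ne_n$ and $e_n'=\chi_ne_n$, while $\varphi,\Gamma,\chi$ are series with local coefficients such that
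\begin{equation}\label{loc}
\mathbf M\varphi=\Gamma\varphi_+,\qquad \mathbf U\varphi=\varphi'+\chi\varphi,\qquad D\log\Gamma=(T-1)\chi .
\end{equation}
For two such solutions with $\br\ne0$ the series $P_n=\psi_n\bar\psi_n/\br$ has local coefficients. Every coefficient of $E_n(P_n-P_{n-1})$ is then a symmetry.

\subsection{Symmetries in the direction of $x$}\label{s22}

Put $\lambda=\kappa^3$ and $e_n=\psi_n$. Equation \eqref{KK} becomes
$$\chi''+3\chi\chi'+\chi^3+W\chi+\tfrac12W'=\kappa^3 .$$
It has a unique solution $\chi=\kappa+O(1)$ in decreasing powers of $\kappa$. This solution is $\chi=\kappa-W/(3\kappa)+\dots$, and its coefficients are polynomials in $W,W',\dots$ From \eqref{Lx} and \eqref{Ln} we obtain $\varphi$ and $\Gamma=1-2a/(\kappa E_+)+\dots$ By compatibility, $\chi_n+D\log\Gamma_n$ solves the Riccati equation at the site $n+1$, so it equals $\chi_{n+1}$. This proves \eqref{loc}. For $\bar\Psi$ we replace $\kappa$ by $-\kappa$. Then \eqref{form} gives
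$$P=\big(\chi'+\bar\chi'+\chi^2-\chi\bar\chi+\bar\chi^2+W\big)^{-1}.$$
We shall also need $Q=(\chi-\bar\chi)P$. Up to terms nonlinear in $W$ we have $\chi=\kappa-(\kappa+D/2)(D^2+3\kappa D+3\kappa^2)^{-1}W$. Since $D\log P=\chi+\bar\chi$, with the same accuracy
\begin{equation}\label{PQ}
3\kappa^2P=1+\frac{9\kappa^4-D^4}{27\kappa^6+D^6}\,W,\qquad
\frac{3\kappa}2Q=1-\frac{D^2(3\kappa^2+D^2)}{2(27\kappa^6+D^6)}\,W .
\end{equation}
The coefficient $P^{[N]}$ of $\kappa^{-N-1}$ in $3\kappa^2P$ is homogeneous of degree $N+1$ if $W^{(i)}$ is given degree $i+2$. By \eqref{PQ}, for $N\equiv\pm1\bmod6$ it contains $W^{(N-1)}$ with a coefficient $\beta_N\neq0$. For these $N$ we define
\begin{equation}\label{g}
g^{[N]}_n=-\frac{E_n}{12a\beta_N}\Big(P^{[N]}[W_n]-P^{[N]}[W_{n-1}]\Big).
\end{equation}
Let us give $u^{(j)}$ the {\it weight} $j$, and functions of $n$, $x$ and the shifts the weight zero. By \eqref{W}, $g^{[N]}$ depends only on $u_n$ and its derivatives. It is a polynomial of weight $N$ in the derivatives, and it contains $u_n^{(N)}$ with coefficient $1$. In particular, $g^{[1]}=u'$.

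\subsection{Symmetries in the direction of $n$}\label{s23}

Put $t=(\lambda-\mu)/(\lambda+\mu)$, so that $\lambda\to-\lambda$ means $t\to1/t$. The first and third equations of \eqref{Ln} express $\psi$ and $\xi$ through shifts of $\sigma$. The second then becomes
$$\frac{\Delta_n\sigma_n-E_n\sigma_{n-1}}{R_{n-1}}=t\,\frac{\Delta_{n+1}\sigma_{n+1}-E_{n+1}\sigma_{n+2}}{R_{n+1}},$$
both sides being equal to $(\lambda-\mu)(\xi_{n+1}-\xi_n)/b$. For $\gamma_n=\sigma_n/\sigma_{n-1}$ and $\bar\gamma_n=\bar\sigma_n/\bar\sigma_{n+1}$ we get
\begin{equation}\label{gam}
\begin{aligned}
\Delta_n\gamma_n&=E_n+t\,\frac{R_{n-1}}{R_{n+1}}\,\gamma_n\gamma_{n+1}(\Delta_{n+1}-E_{n+1}\gamma_{n+2}),\\
\Delta_n\bar\gamma_n&=E_n+t\,\frac{R_n}{R_{n-2}}\,\bar\gamma_n\bar\gamma_{n-1}(\Delta_{n-1}-E_{n-1}\bar\gamma_{n-2}).
\end{aligned}
\end{equation}
These equations determine $\gamma$ and $\bar\gamma$ uniquely as power series in $t$, both starting with $E_n/\Delta_n$. By induction, the coefficient of $t^i$ in $\gamma_n$ depends on $u_{n-1},\dots,u_{n+2i+1}$. Its derivative in the last variable is nonzero, because that variable enters only through the coefficient of $t^{i-1}$ in $\gamma_{n+2}$ when $i\ge1$. The mirror statement holds for $\bar\gamma_n$.

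Take $e_n=\sigma_n$ and $\Gamma_n=\gamma_{n+1}$, and let $\chi$ be the third component of $\mathbf U\varphi$. To verify \eqref{loc}, put $\eta=\varphi'+\chi\varphi-\mathbf U\varphi$. Its third component is zero. For $\epsilon^2=0$, compatibility gives
$$\mathbf M(\varphi+\epsilon\eta)=\big[\Gamma+\epsilon\big(\Gamma'-\Gamma(\chi_+-\chi)\big)\big](\varphi_++\epsilon\eta_+).$$
The solution of \eqref{gam} is unique also over $\mathbb C[\epsilon]/(\epsilon^2)$. Hence $\Gamma'=\Gamma(\chi_+-\chi)$ and $\eta=0$. The same argument applies to $\bar\Psi$.

In these terms \eqref{form} reads
$$(1-t)\br=b^2E_n(\psi_{n-1}\bar\psi_n-t\psi_n\bar\psi_{n-1})-(1-t)\sigma_n\bar\sigma_n=-\sigma_n\bar\sigma_n\mathcal N_n,$$
$$\mathcal N_n=1-t+\frac{E_n}{R_{n-1}R_n}\Big[(\gamma_n^{-1}-1)(\bar\gamma_n^{-1}-1)-t(1-\gamma_{n+1})(1-\bar\gamma_{n-1})\Big].$$
Expanding $b^2P_n/(1-t)$, we obtain the symmetries
\begin{equation}\label{h}
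h^{[j]}_n=E_n\big(\Pi^{[j]}_n-\Pi^{[j]}_{n-1}\big),\qquad
\sum_{j\ge1}\Pi_n^{[j]}t^{j-1}=\frac{(1-\gamma_{n+1})(1-\bar\gamma_n)}{R_n^2\,\bar\gamma_n\,\mathcal N_n}.
\end{equation}
For $t=0$ and $\gamma_n=E_n/\Delta_n$ we have $\bar\gamma_n\mathcal N_n=1$ identically in $\gamma_{n+1}$ and $\bar\gamma_n$. Therefore $\Pi^{[j]}_n$ depends on $u_{n-2j+1},\dots,u_{n+2j}$, and it does depend on both extreme variables. So $h^{[j]}$ has the order stated in Theorem~\ref{t1}. The first flow is
$$h^{[1]}_n=E_n\Big(\frac{R_{n-1}R_{n+1}}{\Delta_n\Delta_{n+1}}-\frac{R_{n-2}R_n}{\Delta_{n-1}\Delta_n}\Big).$$

\section{Construction of the conservation laws}

\subsection{The constant solution}

Choose $u_*\in\mathbb C$ with $2ae^{-2u_*}+\sqrt2\,be^{u_*}=0$. Then $u_n=u_*$, $R_n=\sqrt2e^{u_*}$ is a solution of \eqref{tz}, which we call the constant solution. With $p=ae^{-2u_*}/2$, on this solution
\begin{equation}\label{vac}
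d^\pm=m:=-6p,\qquad \frac{\partial^2d_n}{\partial u_n^2}=\frac{\partial^2d_n}{\partial u_{n+1}^2}=5p,\qquad\frac{\partial^2d_n}{\partial u_n\partial u_{n+1}}=p .
\end{equation}
The linearized lattice has the solutions $z^ne^{kx}$, where
\begin{equation}\label{disp}
z=\frac{k+m}{k-m},\qquad k=k(z)=m\,\frac{z+1}{z-1}.
\end{equation}
To remove the radicals we put $e^{y_n}=\sinh\vartheta_n$ and $R_ne^{-u_n}=\cosh\vartheta_n$. The coefficients of $D$ are then meromorphic in $u_0$ and the $\vartheta_n$, and the constant solution has $\vartheta_n=\vartheta_*$ for all $n$.

Let $\delta$ be the differential in the dynamical variables at fixed $x$. It commutes with $D$ and $T$. Local forms are defined in the same way as local functions.

\begin{lemma}\label{noint}
A local function with $TF=F$ depends on $x$ only. A local form of positive degree with $T\theta=\theta$ is zero.
\end{lemma}

\begin{proof}
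Since $F_n=F_{n+l}$ and $\theta_n=\theta_{n+l}$, it suffices to show that for large $l$ the arguments of $F_n$ and $F_{n+l}$, other than $x$, are functionally independent. The Jacobian minors are meromorphic, so it is enough to check this at the constant solution. Evaluate a linear relation between the differentials on the solutions \eqref{disp}. It takes the form $z^lf_1=f_2$, where $f_1,f_2$ are combinations of $z^{-M},\dots,z^M,k,\dots,k^N$. As a function of $k$, a nonzero $f_1$ has at most $2M+N$ poles, and hence at most $2M+N$ zeros. But the relation gives it a zero of order at least $l-M$ at $k=m$. So for $l>3M+N$ we get $f_1=f_2=0$, and the relation is trivial.
\end{proof}

\subsection{Characteristics}

The next lemma is the version for \eqref{tz} of the usual correspondence between conservation laws and their characteristics \cite{Ol}.

\begin{lemma}\label{char}
For each conservation law there is a unique local function $G$, its characteristic, such that for some local one-form $\theta$
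\begin{equation}\label{nf}
\delta\rho=G\,\delta y+(T-1)\theta,\qquad \delta J=(G'-d^-G)\,\delta u+D\theta .
\end{equation}
It satisfies
\begin{equation}\label{adj}
G_{n+1}'-G_n'=d^-_{n+1}G_{n+1}+d^+_nG_n,
\end{equation}
and it vanishes if and only if the law is trivial.
\end{lemma}

\begin{proof}
If $\alpha$ is a one-form and $D\alpha$ contains no $\delta u^{(i)}$ with $i\geq1$, then $\alpha$ is a combination of the $\delta y_j$. Indeed, the highest $\delta u^{(i)}$ in $\alpha$ would produce $\delta u^{(i+1)}$, and for $\alpha=\sum\alpha_j\delta u_j$ the coefficient of $\delta u'$ in $D\alpha$ is $\sum\alpha_j$.

We change the pair $(\delta\rho,\delta J)$ by pairs $((T-1)\theta,D\theta)$. Integration by parts removes all $\delta u^{(i)}$, $i\ge1$, from the second component. The first is then a combination of the $\delta y_j$, and summation by parts reduces it to $G\,\delta y$. The second component is still a combination of the $\delta u_j$, and $T-1$ maps it to
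$$D(G\,\delta y)=(G'+d^+G)\,\delta u_+-(G'-d^-G)\,\delta u .$$
This gives \eqref{nf} and \eqref{adj}. If the right-hand sides of \eqref{nf} vanish, then $\theta$ is a combination of the $\delta y_j$, and comparing the extreme terms in the first equation gives $\theta=0$, $G=0$. So $G$ is unique, and it is zero for a trivial law.

Conversely, let $G=0$. Then $(T-1)\delta\theta=0$, so $\delta\theta=0$ by Lemma~\ref{noint}, and $\theta=\delta f$. After subtracting $((T-1)f,Df)$, both $\rho$ and $J$ depend only on $n$ and $x$. Solve $(T-1)f_0=\rho$. Then $J-Df_0$ depends on $x$ only and can be absorbed in $Df_0$.
\end{proof}

\subsection{Two series and two non-autonomous laws}\label{s33}

The last equation of \eqref{loc} generates conservation laws. To find their characteristics, pass to the gauge $(e^{-u}\xi,e^u\psi,\sigma)$. In this gauge $\mathbf U$ depends only on $u_n$, and $\mathbf M$ only on $y_n$. The covector $\nu=\langle\,\cdot\,,\bar\Psi\rangle/\langle\varphi,\bar\Psi\rangle$ satisfies $\nu\varphi=1$, $\nu_+\mathbf M=\Gamma\nu$ and $\nu\mathbf U=\chi\nu-\nu'$. Applying $\delta$ to \eqref{loc}, we get
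$$\delta\log\Gamma=\Gamma^{-1}\nu_+(\delta\mathbf M)\varphi-(T-1)(\nu\,\delta\varphi),\qquad \delta\chi=\nu(\delta\mathbf U)\varphi-D(\nu\,\delta\varphi).$$
This has the form \eqref{nf} with $G=\Gamma^{-1}\nu_+(\partial\mathbf M/\partial y)\varphi$. In the original variables, $G\br$ is obtained from \eqref{form+} by replacing $\xi_+$ and $\sigma_+$ with
$$-\xi_++\frac{bE_+\sigma}{(\lambda-\mu)R}\qquad\text{and}\qquad\frac{bE_+\psi}R,$$
while $\psi$ and the barred letters are unchanged. By \eqref{Ln} and \eqref{Lx} the result is
\begin{equation}\label{G}
\begin{aligned}
G\br&=-(\lambda+\mu)\xi\bar\psi-(\lambda-\mu)\psi\bar\xi-\frac{bE}R(\sigma\bar\psi-\psi\bar\sigma)\\
&=-\Big(D+q+\frac{bE}R\Big)(\psi'\bar\psi-\psi\bar\psi').
\end{aligned}
\end{equation}

Let $\mathcal X^{[N]}$ be the coefficient of $\kappa^{-N}$ in $D\log\Gamma=(T-1)\chi$ for the solution of Section~\ref{s22}. Its characteristic $G^{[N]}$ is the coefficient of $\kappa^{-N}$ in $-(D+q+bE/R)Q$. In particular,
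$$G^{[1]}=-\tfrac23\big(u'+a/E+bE/R\big).$$
By \eqref{PQ}, for each $N\equiv\pm1\bmod6$ the function $G^{[N]}$ is a polynomial of weight $N$ in the derivatives, and it contains $u^{(N)}$ with a nonzero constant coefficient.

Let $\mathcal Y^{[j]}$ be the coefficient of $t^{j-1}$ in the same equation for the solution of Section~\ref{s23}, and let $H^{[j]}$ be its characteristic. The first line of \eqref{G} expresses $G$ through $t$, $\gamma_n,\gamma_{n+1},\bar\gamma_{n-1},\bar\gamma_n$ and $u_{n-1},u_n,u_{n+1}$. At $t=0$ we have $\br=-\sigma_n\bar\sigma_{n+1}$ and $\partial G/\partial\gamma_{n+1}=-E_n/R_n^2\neq0$. Hence $H^{[j]}_n$ depends on the shifts only, and its highest variable is $u_{n+2j}$. The law $\mathcal Y^{[1]}$ is, up to a sign and a shift,
$$D\log(\Delta_n/E_n)=b(R_n-R_{n-1}).$$

This identity, together with $Dy_n=d_n$ and $W_n-W_{n-1}=6aD(1/E_n)$, gives \eqref{alt} and \eqref{boost}. The density in \eqref{alt} is a function of the $y_j$ with linear part $\frac23(-1)^n(y_n-y_{n-1})$ at the constant solution. So its characteristic $G^{\rm alt}$ takes there the value $\frac43(-1)^n$. The partial derivative of \eqref{boost} in $x$ is the law $\mathcal X^{[1]}$ shifted by $T^{-1}$, and a shift changes a law by a trivial one. Therefore the characteristic $G^{\rm b}$ of \eqref{boost} satisfies $\partial_xG^{\rm b}=G^{[1]}$.

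\section{The defining equations in the direction of $x$}

We solve \eqref{lin} and \eqref{adj} together. Write them as
$$\ell F:=(T-1)DF-A\,TF-BF=0,$$
where $A_n=d_n^+$, $B_n=d_n^-$ in case (S) of symmetries, and $A_n=d^-_{n+1}$, $B_n=d_n^+$ in case (C) of characteristics. Let $F^{[N]}$ denote $g^{[N]}$ in case (S). In case (C) let it denote the multiple of $G^{[N]}$ which contains $u^{(N)}$ with coefficient $1$. The function $\phi=(T-1)F^{[1]}$ depends only on $u_n,u_{n+1},u_{n+2}$, and $\phi=d$ in case (S).

\begin{proposition}\label{px}
Every local solution of $\ell F=0$ has the form
$$F=\sum_Nc_NF^{[N]}+c\,xF^{[1]}+h,$$
where $c_N,c$ are constants, $h_n$ depends only on $n$ and finitely many $y_j$, and $\ell h=-c\phi$.
\end{proposition}

The proof occupies the rest of this section. We use the operators $\partial_{(j)}=\partial/\partial u_n^{(j)}$, $j\ge1$, and $\Sigma=\sum_i\partial/\partial u_i$.

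\subsection{Polynomiality}

Call a local function polynomial if it is a polynomial in the derivatives whose degree is bounded in $n$. Since $u_{n+1}^{(i)}=u_n^{(i)}+D^{i-1}d_n$, we have
\begin{equation}\label{comm}
\partial_{(j)}T=T\partial_{(j)}+\sum_{i>j}\partial_{(j)}(D^{i-1}d)\,T\partial_{(i)},\qquad \partial_{(j+1)}D=D\partial_{(j+1)}+\partial_{(j)} .
\end{equation}

We claim that if $(T-1)f$ is polynomial, then so is $f$. Use induction on the order $N$ of $f$ in the derivatives. On functions of order at most $N$ the operator $\partial_{(N)}$ commutes with $T$. So for large $s$ the function $\partial_{(N)}^sf$ is $T$-invariant and depends only on $x$. Thus $f$ is a polynomial in $u^{(N)}$. Its leading coefficient has lower order and is again mapped by $T-1$ to a polynomial, so it is polynomial. Subtracting the leading term and repeating, we prove the claim.

Now apply $\partial_{(j+1)}$ to $\ell F=0$. By \eqref{comm}, $(T-1)\partial_{(j)}F$ is polynomial provided that all $\partial_{(i)}F$ with $i>j$ are. By descending induction all $\partial_{(j)}F$ are polynomial, and hence so is $F$.

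\subsection{The terms of highest weight}

For functions of $n$, $x$ and the shifts, let $\equiv$ denote equality modulo the image of $T-1$. For polynomials we apply it to each coefficient. Put $\Lambda_n=a/E_n+a/E_{n+1}$. In both cases
$$\phi\equiv\Lambda+bR,\qquad A+B\equiv-2\Lambda+bR .$$
Moreover,
\begin{equation}\label{indep}
c_1(x)\Lambda+c_2(x)R\equiv0\quad\text{implies}\quad c_1=c_2=0,
\end{equation}
since the variational derivative of the left-hand side is $-4ac_1/E_n+c_2E_n(R_{n-1}^{-1}+R_n^{-1})$.

Let $F$ be a polynomial of weight at most $w$, where $w\geq1$, and let $f$ be its part of weight $w$. The part of $\ell F$ of weight $w+1$ is $D_0(T_0-1)f$. Here $T_0$ shifts only the coefficients, and $D_0=u'\Sigma+\sum u^{(j+1)}\partial_{(j)}$ is injective on polynomials of positive weight. Suppose that this part vanishes. Then the coefficients of $f$ depend only on $x$.

We have $\Sigma\Lambda=-2\Lambda$ and $\Sigma R=R$. So the part of $D^{j-1}d$ of highest weight is $\Lambda e^{2u}D^{j-1}e^{-2u}+bRe^{-u}D^{j-1}e^u$. In terms of the operators $X_\alpha=\sum_j(e^{-\alpha u}D^{j-1}e^{\alpha u})\partial_{(j)}$, the function $(T-1)F$ has weight at most $w-1$, and
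\begin{align}
[(T-1)F]_{w-1}&\equiv\Lambda X_{-2}f+bR\,X_1f,\label{top1}\\
[\ell F]_w&\equiv\Lambda(X_{-2}D_0f+2f)+bR\,(X_1D_0f-f),\label{top2}
\end{align}
where $[\,\cdot\,]_w$ is the part of weight $w$. Put
$$X=e^uX_1-e^{-2u}X_{-2},\qquad \mathcal Lf=XD_0f-(e^u+2e^{-2u})f .$$
Then $\mathcal Lf=0$ is the defining equation for the symmetries of the continuous Tzitzeica equation. The following facts about it are known \cite{ZS,Fox}, and we include their short proof.

\begin{lemma}\label{cont}
Let $f\ne0$ be a polynomial in $u',u'',\dots$ with constant coefficients, homogeneous of weight $w\geq1$. Then the Taylor expansion of $\mathcal Lf$ in $u,u',\dots$ has no linear terms. If $\mathcal Lf=0$, then $f$ contains the monomial $u^{(w)}$ and $w\equiv\pm1\bmod6$.
\end{lemma}

\begin{proof}
The symbol $\hat f_s$ of the part of degree $s$ is the coefficient of $\epsilon_1\cdots\epsilon_s$ after the substitution $u^{(j)}=\sum\epsilon_ik_i^j$. If $s$ is the lowest degree in $f$, then $\mathcal Lf$ starts with the part whose symbol is $3\big[(\sum k_i)(\sum k_i^{-1})-1\big]\hat f_s$. The bracket vanishes identically exactly when $s=1$. This proves all the claims but the last. For $f=u^{(w)}+\dots$, the quadratic part of $\mathcal Lf=0$ is
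$$(k_1^2+k_1k_2+k_2^2)\hat f_2=k_1k_2\big[(k_1+k_2)^w-k_1^w-k_2^w\big].$$
Setting $k_2=e^{2\pi i/3}k_1$, we get $2\cos(\pi w/3)=1$.
\end{proof}

Now let $\ell F=0$, and let $F$ have weight exactly $w\geq2$. By \eqref{indep} and \eqref{top2}, $\mathcal Lf=0$ for each fixed $x$. By Lemma~\ref{cont}, $w\equiv\pm1\bmod6$ and $f=C(x)f^{[w]}$, where $f^{[w]}$ is the highest part of $F^{[w]}$. The function $\tilde F=F-CF^{[w]}$ has weight at most $w-1$, and
$$\ell\tilde F=-C'(T-1)F^{[w]}.$$
Let $\tilde f$ be its part of weight $w-1$. Formulas \eqref{indep}--\eqref{top2} give $\mathcal L\tilde f=-C'Xf^{[w]}$. The left-hand side has no linear terms, whereas the right-hand side contains $-3C'u^{(w-1)}$. Thus $C$ is constant, and $\tilde F$ is a solution of lower weight.

\subsection{Solutions of weight at most one}

By repeating this step we reduce $F$ to $C(x)F^{[1]}+h$, where $h$ contains no derivatives and $\ell h=-C'\phi$. The coefficient of $u'$ in this equation is $(T-1)\Sigma h=0$. Hence $h_n$ is the sum of $C_0(x)u_n$ and a function of $n$, $x$ and the $y_j$.

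For fixed $y_j$, the functions $A,B,\phi,Dy_j$ are linear combinations of $e^{u_n}$ and $e^{-2u_n}$. The terms with $u_ne^{u_n}$ and $u_ne^{-2u_n}$ give $C_0(A+B)=0$, so $C_0=0$. The terms free of $u_n$ give $(T-1)\partial_xh=0$, so $\partial_xh=C_1(x)$. Differentiating the equation in $x$, we get $C_1(A+B)=C''\phi$. By \eqref{indep}, $C_1=C''=0$. Proposition~\ref{px} is proved.

\section{The defining equations in the direction of $n$}

It remains to solve
\begin{equation}\label{eqh}
\ell h=-c\phi
\end{equation}
for $h_n$ depending only on $n$ and the $y_j$. We write $h_{n,j}=\partial h_n/\partial u_{n+j}$.

\subsection{Continuation to the constant solution}

\begin{lemma}\label{ac}
There is a path from the chosen point to the constant solution along which all the germs $h_n$ of any solution of \eqref{eqh} can be continued analytically.
\end{lemma}

\begin{proof}
For a function $f$ of the $y_j$ and $\partial_i=\partial/\partial u_i$ we have
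\begin{equation}\label{comm2}
\partial_iDf=D\partial_if+d^+_{i-1}\sum_{l\ge i}\partial_lf+d_i^-\sum_{l>i}\partial_lf,\qquad\sum_l\partial_lf=0 .
\end{equation}
Differentiating \eqref{eqh} in $u_{n+1+j}$, $j\geq2$, gives
\begin{equation}\label{tri}
Dh_{n+1,j}=(A_n-d^+_{n+j})h_{n+1,j}+\dots,
\end{equation}
where the dots contain only the $h_{n',j'}$ with $j'>j$ and their total derivatives. Similarly, differentiation in $u_{n+j}$, $j\le-1$, expresses $Dh_{n,j}$ through $h_{n,j}$ and terms with $j'<j$. Finally, differentiation in $u_{n+2}$ expresses $Dh_{n+1,1}$ through $h_{n+1,1}$, $h_{n+1}$, terms with $j'\geq2$ and explicit functions. We complete this last equation by the identity
$$Dh_{n+1}=\sum_{j\ne0}(u'_{n+1+j}-u'_{n+1})h_{n+1,j}.$$
So we may proceed by induction from the extreme values of $j$ inwards. At each step we must continue a function $\zeta$ of the $y_j$, with one or two components, which satisfies $D\zeta=\mathcal A\zeta+\mathcal B$ with $\mathcal A,\mathcal B$ already continued.

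Let the variables $u_{-L},\dots,u_L$ include all those in this equation. On functions of them $D=u_0'\Sigma+Y$, where $Y=\sum(u_i'-u_0')\partial_i$. Thus $\Sigma\zeta=0$ and $Y\zeta=\mathcal A\zeta+\mathcal B$. Taking commutators, we get equations of the same type for the vector fields $\Sigma_i=({\rm ad}\,Y)^i\Sigma$.

At the constant solution $Y=0$, so there $\Sigma_i=(-\mathcal J)^i\Sigma$, where $\mathcal J$ is the Jacobi matrix of $Y$. By \eqref{disp}, the vector $v=(z^{-L},\dots,z^L)$ satisfies $kv=k\Sigma+\mathcal Jv$. Hence $v=\sum_{i\geq0}k^{-i}\mathcal J^i\Sigma$ for large $k$. These vectors $v$ span the whole space. By the Cayley--Hamilton theorem, $\det(\Sigma_0,\dots,\Sigma_{2L})\neq0$ at the constant solution.

Join the chosen point to the constant solution by the complex line $\vartheta_n(s)=(1-s)\vartheta_n+s\vartheta_*$, $u_0(s)=(1-s)u_0+su_*$. The values of $s$ at which some $\sinh\vartheta_n$, $\cosh\vartheta_n$, $\Delta_n$ or one of the above determinants vanishes form a countable set not containing $1$. Choose an arc from $0$ to $1$ which avoids this set for $s\neq0$. Near $s=0$ the germ $\zeta$ is analytic by assumption. Along the rest of the arc our equations can be solved for all first derivatives of $\zeta$. They form a linear Pfaffian system with analytic coefficients, so $\zeta$ continues along the arc.
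\end{proof}

Continuation preserves \eqref{eqh} and all linear relations between solutions. From now on we work with germs at the constant solution.

\subsection{Expansion at the constant solution}

The symbol of the Taylor part of degree $s$ of $h_n$ is the coefficient of $\epsilon_1\cdots\epsilon_s$ after the substitution $u_{n+j}=u_*+\sum\epsilon_iz_i^j$. It is a Laurent polynomial in $z_1,\dots,z_s$. Put $K=\sum k(z_i)$ and $Z=\prod z_i$. On the terms of lowest degree, $D$ acts as multiplication by $K$. We denote the symbol of the linear part of $h_n$ by $\omega_n(z)$. Since $\Sigma h=0$, we have $\omega_n(1)=0$. By \eqref{vac}, the linear parts of $A$ and $B$ have the symbols
$$\text{(S)}\ \ \hat A=p(1+5z),\ \hat B=p(5+z);\qquad\text{(C)}\ \ \hat A=pz(5+z),\ \hat B=p(1+5z).$$

\begin{lemma}\label{tay}
Let $\ell h=0$, and let $M$ be the largest $j$ such that some $h_{n,j}$ is not identically zero ($M=-\infty$ if there is none). Put $M_0=1$ in case {\rm(S)} and $M_0=2$ in case {\rm(C)}.
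\begin{itemize}
\item[\rm(a)] If all $h_n$ have zero constant and linear terms, then $h=0$.
\item[\rm(b)] If $M\ge M_0$, then $M$ is even, and each $h_{n,M}$ is either identically zero or nonzero at the constant solution.
\item[\rm(c)] If $M<M_0$ and $h$ does not depend explicitly on $n$, then $h=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $h\ne0$, and let $s\geq2$ be the lowest degree which occurs in the $h_n$. The corresponding symbols satisfy $(K-m)Z\hat h_{n+1}=(K+m)\hat h_n$. For $s\geq2$ the hypersurface $K=m$ meets the domain $z_i\neq0,1$, on which all the symbols are regular. By iteration, each $\hat h_n$ vanishes on this hypersurface to infinite order. So all $\hat h_n$ are zero, a contradiction.

(b) Suppose that $\zeta=h_{n+1,M}$ is not identically zero. Differentiating the equation in $u_{n+1+M}$, as in \eqref{tri}, we get $D\zeta=(A_n-d^+_{n+M})\zeta$. The factor on the right vanishes at the constant solution. So the lowest Taylor part of $\zeta$ satisfies $K\hat\zeta=0$, which is possible only in degree zero. Thus $\log\zeta$ is analytic. The symbol $\varpi(z)$ of its linear part satisfies
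$$k(z)\,\varpi(z)=\hat A(z)-pz^M(1+5z).$$
At $z=-1$ this reads $0=-4p\big(1-(-1)^M\big)$ in both cases, so $M$ is even.

(c) The constant term of $h$ is zero because $m\ne0$. By (a), it is enough to show that $\omega=0$. For generic $z_1,z_2$ and $\epsilon_i^2=0$, the lattice has the solution
$$u_n=u_*+\epsilon_1v_1+\epsilon_2v_2+\epsilon_1\epsilon_2\frac{\hat d}{\ell_0}v_1v_2,\qquad v_i=z_i^ne^{k(z_i)x},$$
where $\ell_0=K(Z-1)-m(Z+1)$ and $\hat d=p(5+5Z+z_1+z_2)$. The coefficient of $\epsilon_1\epsilon_2$ in $\ell h=0$ is
\begin{equation}\label{res}
\ell_0\hat h+\hat d\,\omega(Z)=\omega(z_1)\Theta(z_1,z_2)+\omega(z_2)\Theta(z_2,z_1),
\end{equation}
where $\hat h$ is the quadratic symbol of $h$ and $\Theta(z_1,z_2)=z_1\hat A(z_2)+\hat B(z_2)$. We restrict this identity to the curve $\ell_0=0$, that is,
$$z_1+z_2=Z+1-\frac{2(Z-1)^2}{Z+1},\qquad z_1z_2=Z,$$
and let $Z\to-1$. Then we may take $z_1\to\infty$, $z_2\to0$, and we have $\hat d\sim pz_1$.

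In case (S) we have $\Theta=\hat d$, so $\omega(Z)=\omega(z_1)+\omega(z_2)$. Since $M\le0$, the value $\omega(z_1)$ stays bounded, and hence so does $\omega(z_2)$. Thus $\omega$ is constant, and $\omega=\omega(1)=0$.

In case (C) we have $\Theta(z_1,z_2)\to-4p$ and $\Theta(z_2,z_1)\sim4pz_1$. Since $M\le1$, we have $\omega(z_1)=O(z_1)$, and \eqref{res} again shows that $\omega(z_2)$ is bounded. So $\omega=\alpha_0+\alpha_1z$. The terms of order $z_1$ in \eqref{res} give $\omega(-1)=4(\alpha_0-\alpha_1)=4\omega(-1)$. Hence $\omega(-1)=\omega(1)=0$ and $\omega=0$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Let $\ell F=0$, and take $c$ and $h$ from Proposition~\ref{px}. Note that $\partial_xF=cF^{[1]}$. In case (C) we first subtract from $F$ a multiple of $G^{\rm b}$ so as to make $c=0$.

The constant terms in \eqref{eqh} show that $h_n$ takes the value $(-1)^nC$ at the constant solution, for some number $C$. In case (C) we make $C=0$ by subtracting a multiple of $G^{\rm alt}$. The linear terms in \eqref{eqh} then give, in both cases,
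\begin{equation}\label{om}
\omega_{n+1}-\omega_n=\frac{z-1}{2mz}\Big[(-1)^nC(\hat B-\hat A)-cm(1+z)\Big].
\end{equation}

Let $\tilde h_n$ be the difference between $h_{n+1}$, with its arguments shifted back by one, and $h_n$. Then $\ell\tilde h=0$, and the linear part of $\tilde h_n$ has the symbol \eqref{om}. In case (S) this symbol has degree at most one in $z$. If its degree were equal to one for some $n$, then by Lemma~\ref{tay}(b) the symbol of some $\tilde h_{n'}$ would have even degree $M\geq2$, which is impossible. Hence the coefficient of $z$ vanishes, that is, $4p(-1)^nC+cm=0$ for all $n$. So $C=c=0$ in case (S) as well. Now Lemma~\ref{tay}(a) gives $\tilde h=0$, which means that $h$ does not depend explicitly on $n$.

If $M\geq M_0$, then $M=2j$ by Lemma~\ref{tay}(b). The known solution $h^{[j]}$, respectively $H^{[j]}$, has the same highest variable. Subtracting a multiple of it, we make $h_{n,M}$ vanish at the constant solution, and hence identically. After finitely many steps $M<M_0$, and $h=0$ by Lemma~\ref{tay}(c).

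Thus every symmetry is a combination of the $g^{[N]}$ and $h^{[j]}$. Every solution of \eqref{adj} is a combination of the $G^{[N]}$, $H^{[j]}$, $G^{\rm alt}$ and $G^{\rm b}$. The latter functions are linearly independent. Indeed, only $G^{\rm b}$ contains $x$, the $G^{[N]}$ have distinct positive weights, only $G^{\rm alt}$ among the others is nonzero at the constant solution, and the $H^{[j]}$ have distinct highest variables. By Lemma~\ref{char}, Theorem~\ref{t2} follows.

The symmetries $g^{[N]}$ and $h^{[j]}$ vanish at the constant solution. The symbols of their linear parts are polynomials of degree $N$ in $k$ and Laurent polynomials of degree $2j$ in $z$. Their poles at $k=\infty$ and $k=m$ show that these symbols are linearly independent. So the symmetries are independent, and every symmetry is determined by its linear part. The commutator of two symmetries is a symmetry. Its linear part is the commutator of two operators in $D$ and $T$ with constant coefficients, and so it is zero. Hence the commutator vanishes, and Theorem~\ref{t1} is proved.\qed

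\section*{Conclusions}

The two higher symmetries found in \cite{GH} are, up to normalization and the term $u'$, the flows $g^{[5]}$ and $h^{[1]}$. By Theorem~\ref{t1} they generate a commutative algebra together with two infinite explicit hierarchies, and there are no other local symmetries. The absence of third order and of three-point symmetries noted there is the first instance of the rules $N\equiv\pm1\bmod6$ and $M\equiv0\bmod2$.

The Lorentz boost of the continuous Tzitzeica equation has no local counterpart on the lattice, since no symmetry contains $n$ or $x$. Nevertheless the lattice has the conservation law \eqref{boost}, which is linear in $n$ and $x$ like the Noether current of the boost. Consequently, an autonomous local linear operator which maps characteristics to symmetries must annihilate $G^{[1]}=\partial_xG^{\rm b}$, and so cannot be injective. Nonlocal symmetries, and the other lattices listed in \cite{G25}, have not been considered here.

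\end{document}
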